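\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{exm}{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cz}{\mathbb{C}}
\newcommand{\FS}{\mathbb{S}}
\newcommand{\FT}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title{Fusion algebras for the complex reflection groups $G(e,e,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for a Fourier matrix of each family of unipotent
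characters of $G(e,e,n)$, degenerate symbols included, and prove that it defines
a fusion algebra with integer structure constants. This extends a theorem of
Cuntz from $G(e,1,n)$ to all imprimitive spetsial reflection groups. For both
series we determine exactly when sign changes make all structure constants
non-negative.
\end{abstract}

\maketitle

\section{Introduction}

The unipotent characters of a finite group of Lie type fall into families, and
Lusztig attaches a Fourier matrix to each family. Through the formula of
Verlinde such a matrix yields structure constants, whose integrality is one of
the axioms for Fourier matrices in \cite{GM}. Malle \cite{Ma} extends the
combinatorics of unipotent characters to the two series $G(e,1,n)$ and
$G(e,e,n)$ of imprimitive spetsial reflection groups. For the first series,
Cuntz \cite{Cu} proves integrality. Lacabanne \cite{La} categorifies the same
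matrices by means of quantum general linear groups, and proves positivity
conjectures of Cuntz.

The second series presents a further difficulty. A degenerate symbol, that is,
one fixed by a non-trivial rotation of its rows, labels several characters, and
the exterior powers used in \cite{Cu} only give sums of entries over these
characters. Apart from the case of Coxeter groups (see \cite{GM,Lu}), the
closest result we know is due to Lacabanne, Tubbenhauer and Vaz \cite{LTV}.
They obtain the Fourier matrix of one particular family of $G(e,e,n)$,
$e\ge n$, from a modular category.

Here we treat all families. We define the individual entries by a formula which
involves the groups $G(e/t,e/t,n/t)$ (Definition \ref{def}). The resulting matrix
is symmetric and unitary, gives a representation of $\SL_2(\Zz)$ together with
the eigenvalues of Frobenius, and defines a $\Zz$-based ring (Proposition
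\ref{modular} and Theorem \ref{main}). Its negative structure constants can be
removed by sign changes if and only if $e$ is odd or all multiplicities less than
$e$ of the entries of the symbols have the same parity (Theorem \ref{signs}). In
that case the ring is the Grothendieck ring of a modular category. The proofs
also cover $G(e,1,n)$, where they overlap with \cite{Cu,La}. We do not claim
that the axioms alone determine the entries between degenerate symbols.

Two ideas are taken from earlier work. The category in Section \ref{cat} is a
variant of the one in \cite{La}. The shape of our formula is that proposed by
Fuchs, Schellekens and Schweigert \cite{FSS} for simple current extensions in
conformal field theory. We do not assume their conjecture: we prove the case we
need by a maximum principle, as in Wielandt's treatment of equality in the
theorem of Perron and Frobenius.

After fixing notation, we define the matrices and check the relations of
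$\SL_2(\Zz)$. We then identify their entries with traces in a tensor category,
and deduce the results on structure constants in the following section. The last
section contains an analogue for twisted types.

\section{Basic definitions}

\begin{defi}[\cite{Cu}]
A \emph{$\Zz$-based ring} is a commutative ring with a finite $\Zz$-basis
$(b_i)$ containing $b_0=1$, and with a ring involution $\sim$ which permutes the
basis, such that the coefficient of $b_0$ in $\tilde b_ib_{i'}$ is $1$ for $i=i'$
and $0$ otherwise.
\end{defi}

Let $\FS$ be a unitary matrix whose column $0$ has no zero entry. The vectors
$(\FS_{li}/\FS_{l0})_l$ form a basis for componentwise multiplication, with
structure constants given by the formula of Verlinde
\begin{equation}\label{verl}
N_{ii'}^{i''}=\sum_l\frac{\FS_{li}\FS_{li'}\overline{\FS_{li''}}}{\FS_{l0}}.
\end{equation}
A \emph{sign change} replaces some basis elements by their negatives. Two
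matrices $S,T$ define a representation of $\SL_2(\Zz)$ if
\begin{equation}\label{rel}
S^4=1,\qquad (ST)^3=1,\qquad S^2T=TS^2.
\end{equation}
In this case $TST=S^{-1}T^{-1}S^{-1}=S^3T^{-1}S^3$, so
\begin{equation}\label{rel2}
TST=ST^{-1}S.
\end{equation}

Throughout, $e\ge2$ and $\zeta^z:=\exp(2\pi\ii z/e)$ for real $z$. By
\cite[Proposition 5.4]{Cu}, the unitary matrices
\[ S_e:=\big(\zeta^{ab}/\sqrt e\big)_{0\le a,b<e},\qquad
T_e:=\exp\big(2\pi\ii\tfrac{e-1}{24}\big)\diag\big(\zeta^{(a^2+ea)/2}\big)_{0\le a<e} \]
satisfy (\ref{rel}).

\section{Fourier matrices for the groups $G(e,e,n)$}

\subsection{Symbols and exterior powers}

We follow \cite[Sections 4 and 6]{Ma}, in the notation of \cite{Cu}. The symbols
of a family share their multiset of entries. Let $n_1,\dots,n_r$ be the
multiplicities in this multiset. Then
\[ n_1+\dots+n_r=em+\delta, \]
with $\delta=1$ for $G(e,1,n)$ and $\delta=0$ for $G(e,e,n)$. We record a symbol
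by the rows in which each entry occurs. So let $E$ be the set of tuples
$f=(f^1,\dots,f^r)$ with $0\le f^\mu_1<\dots<f^\mu_{n_\mu}<e$, let
$|f|:=\sum_{\mu,a}f^\mu_a$, and put
\[ E_k:=\Big\{f\in E\;\Big|\;|f|\equiv m\tbinom e2+k \pmod e\Big\}. \]
The symbols of the family are the elements of $E_0$. The map
\[ \Lambda(M):=(\det M)^m\;\overline{\Lambda^{n_1}M\otimes\dots\otimes\Lambda^{n_r}M} \]
is a unitary representation of $U(e)$ on $\Cz^E$, trivial on scalars if
$\delta=0$. Put $Q:=\Lambda(S_e)$ and define $\Phi_f$ as follows:
\begin{equation}\label{QPhi}
\begin{aligned}
Q_{f,g}&=(\det S_e)^m\prod_{\mu=1}^r
\det\big(\zeta^{-f^\mu_ag^\mu_b}/\sqrt e\big)_{1\le a,b\le n_\mu},\\
\Phi_f&:=\prod_{a=0}^{e-1}\zeta^{m(a^2+ea)/2}\prod_{\mu=1}^r\prod_{a=1}^{n_\mu}
\zeta^{-((f^\mu_a)^2+ef^\mu_a)/2}.
\end{aligned}
\end{equation}
Both depend only on the residues of the $f_a^\mu$ and $g^\mu_b$ modulo $e$. For
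$\delta=0$ we have $\Lambda(T_e)=\diag(\Phi_f)$, and the $\Phi_f$ are the
eigenvalues of Frobenius.

A multiplicity $n_\mu=e$ contributes a factor $\overline{\det M}$ to
$\Lambda(M)$, so it can be deleted if $m$ is lowered by one. If no multiplicity
is left, the corresponding characters form families of one element each. Hence
\emph{we assume from now on that $r\ge 1$ and $1\le n_\mu<e$ for all $\mu$}.

As unit we fix any $f_0\in E_0$ whose components are intervals in $\Zz/e\Zz$. One
example is obtained by distributing $0,1,\dots,em+\delta-1$ in this order over the
components. As an index, $0$ stands for $f_0$. The numbers $Q_{0,g}$ are non-zero
multiples of Vandermonde determinants, so they do not vanish.

For $\delta=1$ the Fourier matrix is $\FS:=(\sqrt e\,Q_{f,g})_{f,g\in E_0}$, and
it is unitary \cite[Proposition 5.2]{Cu}. Here and below we omit the signs by
which Malle multiplies rows and columns, since they only cause a sign change.

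\subsection{The entries at degenerate symbols}

Let $\delta=0$. The group $\Zz/e\Zz$ acts on each $E_k$ by translating all
$f_a^\mu$ and reordering. A direct computation gives
\begin{equation}\label{Phishift}
\Phi_{f+1}=\zeta^{-k}\Phi_f\qquad(f\in E_k).
\end{equation}
Let $Z_f$ be the stabilizer of $f$ and $s_f$ its order, which divides
$d:=\gcd(e,n_1,\dots,n_r)$. Note that $s_{f_0}=1$. Fix a set $O_k$ of
representatives of the orbits in $E_k$, with $f_0\in O_0$, and put
\[ I_k:=\{(f,\chi)\mid f\in O_k,\ \chi\text{ a linear character of }Z_f\}. \]
The orbit of $f\in E_0$ labels $s_f$ unipotent characters, so the family is
indexed by $I:=I_0$.

For $t\mid d$, the numbers $e/t$ and $n_\mu/t$ satisfy our assumptions with the
same $m$. A superscript $(t)$ marks the objects attached to them. If $t\mid s_f$,
let $f^{(t)}\in E^{(t)}$ consist of those $f^\mu_a$ which are less than $e/t$.

\begin{lem}\label{reduce}
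The map $f\mapsto f^{(t)}$ is a bijection from $\{f\in E\mid t\text{ divides }s_f\}$
onto $E^{(t)}$ which commutes with translations, and
\[ s_{f^{(t)}}=s_f/t,\qquad
|f|-m\tbinom e2=t\Big(|f^{(t)}|-m\tbinom{e/t}2\Big),\qquad
\Phi_f=\Phi^{(t)}_{f^{(t)}}. \]
\end{lem}

\begin{proof}
Only the last two equations need proof. Put $e'=e/t$. An entry $a$ of $f^{(t)}$
gives the entries $a+le'$, $0\le l<t$, of $f$. Their sum is $ta+c_1$, and
\[ \sum_{l=0}^{t-1}\frac{(a+le')^2+e(a+le')}{2e}\equiv\frac{a^2+e'a}{2e'}+c_2\pmod\Zz, \]
with $c_1,c_2$ independent of $a$. Apply this to the $me'$ entries of $f^{(t)}$
and to $m$ copies of $0,\dots,e'-1$, and subtract.
\end{proof}

We write $Q^{(t)}_{f,g}$ for the entry of $Q^{(t)}$ at $(f^{(t)},g^{(t)})$, and
$o(j)$ for the order of $j\in\Zz/e\Zz$.

\begin{defi}\label{def}
The \emph{Fourier matrix} $\FS$ of the family has the entries
\begin{equation}\label{formula}
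\FS_{(f,\chi),(g,\psi)}:=\frac e{s_fs_g}\sum_{j\in Z_f\cap Z_g}
\chi(j)\overline{\psi(j)}\,Q^{(o(j))}_{f,g}
\end{equation}
for $(f,\chi),(g,\psi)\in I$. Further, $\FT$ is the diagonal matrix with entry
$\Phi_f$ at $(f,\chi)$.
\end{defi}

Summing (\ref{formula}) over $\chi$ and $\psi$ gives $eQ_{f,g}$. Up to signs, these
sums form the matrix coming from \cite[6C]{Ma} which is called the pre-Fourier
matrix in \cite{LTV}. They determine the action of $\FS$ on all vectors which do
not depend on $\chi$, such as the vectors of degrees.

\subsection{Unitarity and the representation of $\SL_2(\Zz)$}

We keep $\delta=0$.

\begin{lem}\label{blocks}
Let $k\in\Zz$.
\begin{enumerate}
\item[(a)] If $f\in E_0$, $g\in E_k$ and $s_f\nmid k$, then $Q_{f,g}=0$.
\item[(b)] The matrix $(eQ_{f,g}/\sqrt{s_fs_g})$, indexed by the $f\in O_0$ with
$s_f\mid k$ and by the $g\in O_k$, is square and unitary.
\item[(c)] For $k=0$, this matrix and $\diag(\Phi_f)_{f\in O_0}$ satisfy
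\textup{(\ref{rel})}.
\end{enumerate}
\end{lem}

\begin{proof}
Let $A$ and $B$ be the images under $\Lambda$ of the cyclic shift $a\mapsto a+1$
and of $\diag(\zeta^a)$. They commute, because $\Lambda$ is trivial on scalars.
With $(\ee_f)$ the standard basis of $\Cz^E$, we have
\[ QA=BQ,\quad QB=A^{-1}Q,\quad A\ee_f=\pm\ee_{f+1},\quad
B\ee_g=\zeta^{-k}\ee_g\ \ (g\in E_k). \]
Let $s=s_f$. Translation by $e/s$ permutes the entries of $f$ in $em/s$ cycles of
length $s$. So $A^{e/s}$ multiplies $\ee_f$ by
\[ (-1)^{m(e-1)e/s+(s-1)em/s}=(-1)^{ms(e/s)(e/s+1)}=1. \]
Thus $Q\ee_f$ is fixed by $B^{e/s}$. As $Q$ is symmetric, this proves (a).

The matrix $Q$ maps the common eigenspace of $(A,B)$ for $(1,\zeta^{-k})$ onto the
one for $(\zeta^k,1)$. Since $A^{e/s_f}\ee_f=\ee_f$, these two spaces have the
orthonormal bases
\[ \frac1{\sqrt{es_g}}\sum_{a=0}^{e-1}A^a\ee_g\quad(g\in O_k),\qquad
\frac1{\sqrt{es_f}}\sum_{a=0}^{e-1}\zeta^{-ak}A^a\ee_f\quad(f\in O_0,\ s_f\mid k). \]
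By the relations between $Q$, $A$ and $B$, the matrix of $Q$ in these bases is the
one in (b). For $k=0$ the two bases agree, and by (\ref{Phishift}) they consist of
eigenvectors of $\Lambda(T_e)$. This gives (c).
\end{proof}

Let $Z\le\Zz/e\Zz$ be the subgroup of order $d$. The vectors
\[ w_{f,j}:=\frac1{\sqrt{s_f}}\sum_\chi\chi(j)\,\ee_{(f,\chi)}\qquad(f\in O_0,\ j\in Z_f) \]
form an orthonormal basis of $\Cz^I$. For $j\in Z$, let $V_j$ be the span of those
with second index $j$. It is stable under $\FT$.

\begin{prop}\label{modular}
The matrix $\FS$ is symmetric and unitary, and $\FS,\FT$ satisfy
\textup{(\ref{rel})}.
\end{prop}

\begin{proof}
For symmetry, replace $j$ by $-j$ in (\ref{formula}). The orthogonality of
characters gives
\begin{equation}\label{Sblock}
\FS w_{g,j}=\sum_{f:\,j\in Z_f}\frac{e\,Q^{(t)}_{f,g}}{\sqrt{s_fs_g}}\,w_{f,j},
\qquad t=o(j).
\end{equation}
By Lemma \ref{reduce}, the restrictions of $\FS$ and $\FT$ to $V_j$ are therefore
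the matrices of Lemma \ref{blocks}(c) for $e/t$ and the $n_\mu/t$.
\end{proof}

\begin{exm}
Take $e=4$ and the entries $0,0,1,1,2,2,3,3$, which define a family of $G(4,4,8)$.
There are $80$ orbits with $s_f=1$ and $4$ orbits with $s_f=2$, so $|I|=88$. On
$V_2$, the matrix $\FS$ is the $4\times4$ Fourier matrix of type $D_4$ up to signs,
and $\FT$ has the eigenvalues $1,1,1,-1$. The simplest completion of the
pre-Fourier matrix, by the identity on $V_2$, would violate $(\FS\FT)^3=1$.
\end{exm}

\section{Exterior powers and tensor categories}\label{cat}

For ribbon categories we refer to \cite[Chapter 8]{EGNO}. We write $\theta$ for the
twist, $c^2_{Y,Y'}:=c_{Y',Y}c_{Y,Y'}$ for the double braiding, and $K(\cdot)$ for
the Grothendieck ring.

\subsection{Connection to quantum groups}

Let $X$ be the set of tuples $x=(x^1,\dots,x^r)$ of strictly increasing sequences
$x^\mu:\Zz\to\Zz$ with $x^\mu_{a+n_\mu}=x^\mu_a+e$. Periodic extension embeds $E$ in
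$X$. We define $Q_{x,y}$ and $\Phi_x$ on $X$ by (\ref{QPhi}). The \emph{degree}
$\deg x\in\Zz^r$ has the components
$\deg_\mu x:=\sum_{a=1}^{n_\mu}(x^\mu_a-f^\mu_{0,a})$, and $\|x\|$ is their sum.

For $1\le p\le n_\mu$, a \emph{step of type $(\mu,p)$} is a pair $x\to x'$ in $X$
such that $x'$ arises from $x$ by adding $1$ to exactly $p$ entries in each period
of $x^\mu$. Let $\sigma_{\mu,p}(y)$ be the $p$-th elementary symmetric function of
$\zeta^{-y^\mu_1},\dots,\zeta^{-y^\mu_{n_\mu}}$. Then
\begin{equation}\label{pieri}
\sigma_{\mu,p}(y)\,Q_{x,y}=\sum_{x\to x'\text{ of type }(\mu,p)}Q_{x',y},
\end{equation}
since the other terms of the expansion are determinants with two equal rows.

There is a semisimple ribbon category $\cG$ with the following properties.
\begin{enumerate}
\item[(G1)] Its simple objects are the elements of $X$, with unit $f_0$. They have
positive dimensions, and $\cG$ is graded by $\deg$.
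\item[(G2)] There are simple objects $L_{\mu,p}$ such that $L_{\mu,p}\otimes x$ is
the direct sum of the $x'$ with $x\to x'$ of type $(\mu,p)$. Together with the
inverses of the $L_{\mu,n_\mu}$ they generate $K(\cG)$.
\item[(G3)] There are invertible objects $\Theta_\mu$ such that
$\Theta_\mu\otimes x$ arises from $x$ by replacing each $x^\mu_a$ by $x^\mu_{a+1}$.
\item[(G4)] Let $\kappa_\mu$ be the mean of a run of $n_\mu$ consecutive integers in
$f_0^\mu$, and put $D(x):=\prod_\mu\zeta^{-\kappa_\mu\deg_\mu x}$. Then
\[ \theta_x=(-1)^{\|x\|}D(x)^{-1}\frac{\Phi_x}{\Phi_0},\qquad
D(x)D(y)\tr(c^2_{x,y})=\frac{Q_{x,y}}{Q_{0,0}}. \]
\end{enumerate}

These are standard facts in a different labelling. Fix $\mu$ and write $n=n_\mu$ for
this paragraph. Take the modular category of $\mathfrak{sl}_n$ at level $e-n$
\cite[3.3]{BK}, with the reverse braiding. Form its product with the category of
$\Zz$-graded vector spaces, braided by $\zeta^{-ab/2n}$ in degrees $a,b$. Keep the
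pairs in which the degree is congruent modulo $n$ to the number of boxes of the
weight. The simple objects are then the $\lambda\in\Zz^n$ with
$\lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-(e-n)$. With
$\rho=(\frac{n-1}2,\dots,\frac{1-n}2)$,
\[ \theta_\lambda=\zeta^{-(\lambda,\lambda+2\rho)/2},\qquad
\tr(c^2_{\lambda,\lambda'})=
\frac{\det(\zeta^{-(\lambda+\rho)_a(\lambda'+\rho)_b})}{\det(\zeta^{-\rho_a\rho_b})}. \]
The exterior powers of the vector representation act by the Pieri rule restricted
to these $\lambda$, and the weight $(e-n,0,\dots,0)$ acts by
$\lambda\mapsto(\lambda_n+e-n,\lambda_1,\dots,\lambda_{n-1})$; see \cite{GW}. If the
chosen run of $f_0^\mu$ has the indices $a+1,\dots,a+n$, we label $\lambda$ by the
sequence $x^\mu$ with
$\lambda+\rho=(x^\mu_{a+n}-\kappa_\mu,\dots,x^\mu_{a+1}-\kappa_\mu)$. The Deligne
product of these $r$ categories is $\cG$, and (G4) follows by expanding the
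exponents.

\subsection{Splitting the degenerate symbols}

For the rest of this section let $\delta=0$. Put
$\Delta:=\bigotimes_\mu L_{\mu,n_\mu}$, so that $\Delta\otimes x=x+1$. Let $H$ be the
group of invertible objects generated by $\Delta$ and the $\Theta_\mu$. Its orbits on
$\{x\mid\|x\|\equiv k \bmod e\}$ are represented by $O_k$. From (G4) and
(\ref{Phishift}) we get
\begin{equation}\label{H}
\begin{aligned}
c^2_{\Theta_\mu,x}&=1, & D(\Theta_\mu)&=(-1)^{n_\mu-1},\\
c^2_{\Delta,x}&=\zeta^{-\|x\|},\qquad & D(\Delta)&=(-1)^{m(e-1)},
\end{aligned}
\end{equation}
and $\Phi_h=\Phi_0$ for all $h\in H$. The elements of degree $0$ in $H$ are the
\[ J_j:=\Delta^j\otimes\bigotimes_\mu\Theta_\mu^{-jn_\mu/e}\qquad(j\in Z), \]
and we identify $Z$ with this subgroup. Let $Z_x$ be the stabilizer of $x$ in $H$.
It lies in $Z$, and for $x\in E$ it is the group defined before. The fixed points of
an element of order $t$ in $Z$ are the $x$ with $x^\mu_{a+n_\mu/t}=x^\mu_a+e/t$. So they
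form precisely the set $X^{(t)}$, and on $E$ this identification is $f\mapsto f^{(t)}$.

The $J_j$ have twist $1$ and dimension $1$. Hence there are associative and
commutative isomorphisms $J_j\otimes J_{j'}\to J_{j+j'}$. Call a morphism
$Y\to Y'\otimes J_j$ a morphism from $Y$ to $Y'$ \emph{of type $j$}. The isomorphisms
allow us to compose such morphisms, and types add. The endomorphisms of all types of
$x\in X$ span a twisted group algebra of $Z_x$. As $Z_x$ is cyclic, we can choose
$\phi_{x,j}$ of type $j$, for $j\in Z_x$, such that
\begin{equation}\label{phi}
\phi_{x,0}=\id,\qquad\phi_{x,j}\phi_{x,j'}=\phi_{x,j+j'}.
\end{equation}
We remain free to multiply $j\mapsto\phi_{x,j}$ by a character of $Z_x$.

Let $k\mid e$ and $Z[k]:=\{j\in Z\mid kj=0\}$. Let $\cG_k$ be the subcategory spanned by
the $x$ with $k\mid\|x\|$. By (\ref{H}), the $J_j$ with $j\in Z[k]$ have trivial double
braiding with all of $\cG_k$. The construction of Brugui\`eres \cite{Br} and M\"uger
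\cite{Mu}, which does not need the number of simple objects to be finite, now gives a
semisimple ribbon category $\cB_k$ and a ribbon functor $F:\cG_k\to\cB_k$. It is the
idempotent completion of the category with morphisms
\[ \Hom(FY,FY')=\bigoplus_{j\in Z[k]}\Hom(Y,Y'\otimes J_j). \]
Types also add under tensor products, and an endomorphism of non-zero type has trace
$0$. By (\ref{phi}), $Fx$ is a sum of non-isomorphic simple objects $x_\chi$, one for each
character $\chi$ of $Z_x\cap Z[k]$, and $\phi_{x,j}$ acts on $x_\chi$ by $\chi(j)$. The
objects $Fx$ and $Fx'$ are isomorphic if $x,x'$ lie in one $Z[k]$-orbit, and have no
common summand otherwise. The category $\cB_k$ inherits the grading, and $x_\chi$
inherits $D$ and $\Phi$ from $x$.

Define a symmetric bilinear form on $K(\cB_k)\otimes\Cz$ by
\[ \beta(M,M'):=e\,Q_{0,0}\,D(M)D(M')\tr(c^2_{M,M'}) \]
on simple objects. For simple $M'$, the map $\beta(\cdot,M')/\beta(1,M')$ is a ring
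homomorphism \cite[8.13]{EGNO}. Put $v_{x,j}:=\sum_\chi\chi(j)[x_\chi]$. Then
\begin{equation}\label{betav}
\beta(v_{x,j},v_{y,j'})=e\,Q_{0,0}\,D(x)D(y)
\tr\big((\phi_{x,j}\otimes\phi_{y,j'})\,c^2_{x,y}\big).
\end{equation}
This vanishes unless $j'=-j$, and it equals $eQ_{x,y}$ for $j=j'=0$.

Now let $\cB:=\cB_e$ and
\[ R:=K(\cB)\big/\big([Fh]-D(h)\mid h\in H\big). \]
The group $H/Z$ acts freely on the simple objects of $\cB$, because $\deg$ is injective
on it. The $f_\chi$ with $(f,\chi)\in I$ represent the orbits. So their classes
$b_i$, $i\in I$, form a $\Zz$-basis of $R$, with $b_0=1$. By (\ref{H}), $\beta$ descends to
$R$. Put $\Sigma:=(\beta(b_i,b_{i'}))_{i,i'\in I}$ and identify $R\otimes\Cz$ with $\Cz^I$.
Then $v_{f,j}=\sqrt{s_f}\,w_{f,j}$ and $\overline{w_{f,j}}=w_{f,-j}$. By (\ref{betav}) and
(\ref{Sblock}), $\Sigma$ preserves each $V_j$ and agrees with $\FS$ on $V_0$. Note that
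$b_0\in V_0$.

\begin{lem}\label{Sigma}
The matrix $\Sigma$ is invertible, and $\FT\Sigma\FT=\Sigma\FT^{-1}\Sigma$.
\end{lem}

\begin{proof}
We use repeatedly that
$\beta(b_ib_{i'},b_l)=\Sigma_{il}\Sigma_{i'l}/\Sigma_{0l}$. Let $z:=\FS^{-1}b_0\in V_0$.
Then $\Sigma z=b_0$, so $\beta(\cdot,z)$ is the coefficient of $b_0$. Hence the coefficient
of $b_0$ in $b_ib_{i'}$ is $\sum_l\Sigma_{il}(z_l/\Sigma_{0l})\Sigma_{li'}$. By duality in
$\cB$ these coefficients form a signed permutation matrix. So $\Sigma$ is invertible.

For simple objects $M,M'$ of $\cB$ we have the balancing equation \cite[8.13]{EGNO}
\[ \theta_M\theta_{M'}\tr(c^2_{M,M'})=\sum_{M''}[M\otimes M':M'']\,\theta_{M''}\dim M''. \]
Insert (G4) and cancel the characters of the degree. Since $\Phi$ is constant on
$H$-orbits in $\cB$, we obtain
\[ (\FT\Sigma\FT)_{ii'}=(b_ib_{i'})^\top\,\FT\Sigma\FT b_0. \]
On $V_0$ we know (\ref{rel2}), so $\FT\Sigma\FT b_0=\Sigma\FT^{-1}\Sigma b_0$. The right
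hand side therefore equals
$\sum_l\beta(b_ib_{i'},b_l)\FT_{ll}^{-1}\Sigma_{l0}=(\Sigma\FT^{-1}\Sigma)_{ii'}$.
\end{proof}

\subsection{Computation of the traces}

The following theorem is the key step.

\begin{thm}\label{traces}
The $\phi_{x,j}$ in \textup{(\ref{phi})} can be chosen such that
\[ \beta(v_{x,j},v_{y,-j})=e\,Q^{(t)}_{x,y},\qquad t=o(j), \]
for all $k\mid e$, all $j\in Z[k]$ and all $x,y\in X^{(t)}$ lying in $\cG_k$. In
particular $\Sigma=\FS$.
\end{thm}

\begin{proof}
Let $j\in Z$ have order $t$. By a \emph{$t$-step} we mean a step in $X^{(t)}$ with respect
to $e/t$ and the $n_\mu/t$.

\emph{A recursion.} Let $y\in X^{(t)}$, and let $\phi$ be an endomorphism of type $j$ of a
homogeneous object $Y$ of $\cG$. Take the partial trace over $Y$ of
$(\phi\otimes\id_y)c^2_{Y,y}$, compose it with $c_{J_j,y}$ and multiply by $D(Y)$. The
result is a morphism $y\to y\otimes J_j$, so it equals $u_y(Y,\phi)\,\phi_{y,j}$ for a
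scalar $u_y(Y,\phi)$. Write $u_{y,j}(x):=u_y(x,\phi_{x,j})$. Since
$Q_{0,0}D(y)\dim y=Q_{0,y}$, equation (\ref{betav}) says that in each $\cB_k$ in which it
makes sense,
\begin{equation}\label{betau}
\beta(v_{x,j},v_{y,-j})=e\,Q_{0,y}\,u_{y,j}(x).
\end{equation}

Let $L=L_{\mu,tp}$. We have
$c^2_{L\otimes Y,y}=(\id\otimes c_{y,Y})(c^2_{L,y}\otimes\id)(\id\otimes c_{Y,y})$. By (G4)
and (\ref{pieri}), $D(L)$ times the partial trace of $c^2_{L,y}$ over $L$ is the scalar
$\sigma_{\mu,tp}(y)$. Hence
\[ u_y(L\otimes Y,\id\otimes\phi)=\sigma_{\mu,tp}(y)\,u_y(Y,\phi). \]
Moreover $\sigma_{\mu,tp}(y)=(-1)^{(t-1)p}\sigma^{(t)}_{\mu,p}(y)$, because
\[ \prod_{a=1}^{n_\mu}(1-z\zeta^{-y^\mu_a})=\prod_{a=1}^{n_\mu/t}(1-z^t\zeta^{-ty^\mu_a}). \]

Let $x\in X^{(t)}$. The object $L\otimes x$ is multiplicity free, and its summands in
$X^{(t)}$ are the $x'$ for which $x\to x'$ is a $t$-step of type $(\mu,p)$. For such a
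summand with inclusion $\iota$, define a scalar $\alpha_j(x,x')$ by
\begin{equation}\label{alpha}
(\id_L\otimes\phi_{x,j})\,\iota=(-1)^{(t-1)p}\alpha_j(x,x')\;\iota\,\phi_{x',j}.
\end{equation}
The remaining summands have no endomorphisms of type $j$ and do not contribute to the
partial trace. We obtain
\begin{equation}\label{rec}
\sigma^{(t)}_{\mu,p}(y)\,u_{y,j}(x)=\sum_{x\to x'}\alpha_j(x,x')\,u_{y,j}(x'),
\end{equation}
where the sum runs over the $t$-steps of type $(\mu,p)$. By (\ref{phi}), the scalars on the
right of (\ref{alpha}), for fixed $x$ and $x'$, form a character of $Z_x\cap Z_{x'}$. In
particular $|\alpha_j(x,x')|=1$.

\emph{The maximum principle.} Choose $y_*\in X^{(t)}$ to be a unit for $e/t$ and the
$n_\mu/t$, as $f_0$ is for $e$ and the $n_\mu$. It lies in $\cG_e$ by Lemma \ref{reduce}.
Apply (G1) and (G4) to the category $\cG^{(t)}$ with this unit. They show that
$Q^{(t)}_{x,y_*}/Q^{(t)}_{y_*,y_*}$ is a positive number times a character of the degree.
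So we can put $q_j(x):=u_{y_*,j}(x)/Q^{(t)}_{x,y_*}$, and (\ref{rec}) and (\ref{pieri}) give
\[ q_j(x)=\sum_{x\to x'}P(x,x')\,\alpha_j(x,x')\,q_j(x'),\qquad
P(x,x')>0,\quad\sum_{x\to x'}P(x,x')=1, \]
for the $t$-steps of each type $(\mu,p)$.

The function $q_j$ is not identically zero. Indeed, $v_{y_*,-j}$ has non-zero image in
$R\otimes\Cz$, where $\beta$ is non-degenerate by Lemma \ref{Sigma}; now use (\ref{betav})
and (\ref{betau}). For $p=n_\mu/t$ the sum has a single term, so $|q_j|$ does not change if
$1$ is added to a component. Thus $|q_j|$ takes only finitely many values. At a point $x$
where it is maximal, we must have
\begin{equation}\label{gauge}
\alpha_j(x,x')\,q_j(x')=q_j(x)
\end{equation}
for all $t$-steps $x\to x'$, and the maximum is attained at $x'$ as well.

If $x\le x''$ entrywise in $X^{(t)}$, then $x''$ can be reached from $x$ by $t$-steps of
types $(\mu,1)$. To see this, take $\mu,a$ with $x^\mu_a<(x'')^\mu_a$, and replace $a$ by
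$a+1$ as long as $x^\mu_{a+1}=x^\mu_a+1$. This keeps the inequality and stops since
$n_\mu<e$. Then $x^\mu_a$ and its translates by the period can be raised. Every element of
$X^{(t)}$ becomes $\ge x$ after adding a large constant. Hence $|q_j|$ is a non-zero
constant, and (\ref{gauge}) holds for all $t$-steps.

\emph{Normalization.} Fix $x_*\in X^{(d)}$. We claim that $j\mapsto q_j(x)/q_j(x_*)$ is a
character of $Z_x$. Let $s=|Z_x|$. An $s$-step $x'\to x''$ of type $(\mu,1)$ is a $t$-step of
type $(\mu,s/t)$ for every $t\mid s$, always with $L=L_{\mu,s}$. The number
$(-1)^{(t-1)s/t}$ is the sign of the permutation of $Z_x$ given by translation by an
element $j$ of order $t$, so it is a character of $j\in Z_x$. By (\ref{alpha}) and
(\ref{gauge}), $j\mapsto\alpha_j(x',x'')=q_j(x')/q_j(x'')$ is a character of $Z_x$ too. The
claim follows, since such steps lead from $x$ and from $x_*$ to a common element of
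$X^{(s)}$.

We may therefore multiply $\phi_{x,j}$ by $q_j(x_*)/q_j(x)$ without losing (\ref{phi}). After
this change, (\ref{gauge}) shows that all $\alpha_j(x,x')$ equal $1$.

\emph{Conclusion.} For every $y\in X^{(t)}$, the functions $u_{y,j}$ and
$x\mapsto Q^{(t)}_{x,y}$ now satisfy the same recursion. By (G2) for $\cG^{(t)}$, a solution
is determined by its value at $y_*$. So
\[ Q_{0,y}\,u_{y,j}(x)=\omega_j(y)\,Q^{(t)}_{x,y} \]
for some scalars $\omega_j(y)$. By Lemma \ref{reduce}, all of $X^{(t)}$ lies in $\cG_t$. The
symmetry of $\beta$ on $\cB_t$ and (\ref{betau}) give
$\omega_j(y)Q^{(t)}_{x,y}=\omega_{-j}(x)Q^{(t)}_{y,x}$. Taking $x=y_*$, we see that
$\omega_j(y)$ does not depend on $y$. Hence $\Sigma=\omega_{-j}\FS$ on $V_j$, by
(\ref{Sblock}). This space is non-zero, and on it both $\Sigma$ and $\FS$ are invertible and
satisfy (\ref{rel2}). So $\omega_{-j}=\omega_{-j}^2\ne0$, which means that $\omega_{-j}=1$.
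\end{proof}

\section{The fusion algebras for $G(e,1,n)$ and $G(e,e,n)$}

In this section $\FS$ is the Fourier matrix of a family of either series. For $\delta=1$,
let $H$ be generated by the $\Theta_\mu$ alone, put $Z=0$, $\cB=\cG_e$ and $I=E_0$, and
replace the factor $e$ in $\beta$ by $\sqrt e$. Then $R$ and its basis are defined as
before, and $\Sigma=\FS$ follows directly from (G4).

\subsection{Integrality}

\begin{thm}\label{main}
For every family of $G(e,e,n)$ or $G(e,1,n)$, the numbers $N_{ii'}^{i''}$ in
\textup{(\ref{verl})} are integers. After a sign change they are the structure constants of
a $\Zz$-based ring. Their absolute values are the structure constants of a $\Zz$-based ring
as well.
\end{thm}

\begin{proof}
Since $\Sigma=\FS$, the maps $b_i\mapsto\FS_{li}/\FS_{l0}$ are ring homomorphisms on $R$. As
$\FS$ is unitary, the $N_{ii'}^{i''}$ are the structure constants of $R$. If $M_i$ is the
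simple object with class $b_i$, this means that
\begin{equation}\label{N}
N_{ii'}^{i''}=\sum_{h\in H/Z}D(h)\,[M_i\otimes M_{i'}:Fh\otimes M_{i''}]\in\Zz.
\end{equation}
A term can be non-zero only if $\deg h=\deg M_i+\deg M_{i'}-\deg M_{i''}$, and this holds for
at most one $h\in H/Z$. So the $|N_{ii'}^{i''}|$ are the structure constants of
$K(\cB)/([Fh]-1\mid h\in H)$. This is a $\Zz$-based ring, with the involution given by
duality.

Duality also induces a ring involution $*$ of $R$. The coefficient of $b_0$ in
$b_i^*b_{i'}$ is $1$ for $i=i'$ and $0$ otherwise, and $b_i^*=\pm b_{\tilde i}$ for some
involution $i\mapsto\tilde i$ of $I$. Suppose that $\tilde i=i$, say
$M_i^*\cong Fh\otimes M_i$. Dual objects have equal twists, so $\theta_h=1$. Also
$\deg h=-2\deg M_i$, so $\|h\|$ is even. Now (G4) gives $D(h)=1$, that is, $b_i^*=b_i$. For
each pair $\{i,\tilde i\}$ with $i\ne\tilde i$, replace $b_{\tilde i}$ by $b_i^*$. The new
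basis is permuted by $*$.
\end{proof}

\subsection{Removing negative structure constants}

Recall that multiplicities equal to $e$ have been deleted.

\begin{thm}\label{signs}
There is a sign change which makes all structure constants non-negative if and only if $e$
is odd or $n_1\equiv\dots\equiv n_r\pmod 2$.
\end{thm}

\begin{proof}
The degrees of objects of $\cB$ lie in
$\Gamma:=\{a\in\Zz^r\mid\sum_\mu a_\mu\equiv0\bmod e\}$. If the condition holds, define a
character $\nu$ of $\Gamma$ by
\[ \nu(a):=\begin{cases}
(-1)^{\sum_\mu(n_\mu-1)a_\mu}&\text{if $e$ is odd,}\\
(-1)^{(a_1+\dots+a_r)/e}&\text{if $e$ and all $n_\mu$ are even,}\\
(-1)^{ma_1}&\text{if $e$ is even and all $n_\mu$ are odd.}
\end{cases} \]
The degree of $\Theta_\mu$ is $e$ times the $\mu$-th unit vector, and that of $\Delta$ is
$(n_1,\dots,n_r)$. So (\ref{H}) shows that $\nu(\deg h)=D(h)$ for all $h\in H$. By (\ref{N}),
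the basis $\nu(\deg M_i)b_i$ has the structure constants $|N_{ii'}^{i''}|$.

Conversely, let $e$ and $n_1$ be even and $n_2$ odd. Consider the simple object
$x:=L_{1,1}\otimes L_{2,1}^*$ of $\cG_e$. The order of $Z_x$ divides $n_2$. It also divides
the number of maximal intervals of $x^1$ modulo $e$, which is at most $2$. So $Z_x$ is
trivial, and the class $b$ of $Fx$ is a basis element up to sign. The eigenvalues of
multiplication by $b$ are the numbers
\[ \sigma_{1,1}(g)\,\overline{\sigma_{2,1}(g)},\qquad g\in E_0. \]
A sum of $n_\mu$ distinct $e$-th roots of unity of maximal absolute value consists of $n_\mu$
roots closest to its own direction, and these form an interval. All intervals give the same
absolute value. As $f_0\in E_0$, the eigenvalues of maximal absolute value therefore come
from those $g$ for which $g^1$ and $g^2$ are intervals.

The sum over an interval of length $n_\mu$ is a positive multiple of $\zeta^{a-(n_\mu-1)/2}$
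with $a\in\Zz$. So these eigenvalues are positive multiples of numbers $\zeta^{a+1/2}$ with
$a\in\Zz$, and none of them is real because $e$ is even. But a non-negative matrix has its
spectral radius as an eigenvalue. Hence neither $b$ nor $-b$ acts by a non-negative matrix in
any basis.
\end{proof}

\begin{cor}
If the condition of Theorem \ref{signs} holds, then $R$ is the Grothendieck ring of a modular
category. Otherwise $R\cong K(\mathcal E)/(1+[\varepsilon])$ for a ribbon fusion category
$\mathcal E$ whose only transparent simple objects are $1$ and $\varepsilon$. In both cases the
trace of the double braiding of $M_i$ and $M_{i'}$ is $\FS_{ii'}/(\FS_{00}D(M_i)D(M_{i'}))$.
\end{cor}

\begin{proof}
By (G4), $\theta_h=(-1)^{\|h\|}D(h)$ for $h\in H$. In the first case, put
$\nu'(a):=(-1)^{\sum a_\mu}\nu(a)$, and multiply the braiding of two homogeneous objects of
$\cG_e$ by $-1$ whenever $\nu'$ is $-1$ on both degrees. This keeps double braidings and
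dimensions and multiplies twists by $\nu'$, so $\theta$ becomes trivial on $H$. In the second
case $e$ is even, so $\theta=D$ on $H$, and this character is non-trivial by (\ref{H}).

In both cases let $H_0\supseteq Z$ be the kernel of $\theta$ on $H$, and repeat the
construction of $\cB$ with $H_0$ in place of $Z$. The morphism spaces stay finite dimensional
because of the grading. We get a ribbon fusion category whose simple objects are the
$H_0$-orbits of simple objects of $\cB$, with the same traces of double braidings. Its
Grothendieck ring is $K(\cB)/([Fh]-1\mid h\in H_0)$. If a simple object $M$ is transparent,
then $\beta(M,\cdot)$ is proportional to $\beta(1,\cdot)$. Since $\FS$ is invertible, $M$ then
comes from $H/H_0$, which has order $1$ in the first case and $2$ in the second.
\end{proof}

\section{Twisted types}

Let $\delta=0$ and $k\mid e$. Put $I^k:=\{(f,\chi)\in I\mid s_f\text{ divides }k\}$. Formula
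(\ref{formula}) also makes sense for $(f,\chi)\in I_k$ and $(g,\psi)\in I^k$, and defines a
matrix $\FS^{[k]}$ with rows indexed by $I_k$ and columns by $I^k$. It is the analogue of $\FS$
for a twist of order $e/k$. For $e=2$ and $k=1$, its rows and columns correspond to the
unipotent characters and the almost characters in a family of type ${}^2D_n$.

\begin{thm}
The matrix $\FS^{[k]}$ is square and unitary, its column $0$ has no zero entry, and its
structure constants \textup{(\ref{verl})} lie in $\Zz[\zeta^k]$.
\end{thm}

\begin{proof}
For $g\in E_k$ we have $s_g\mid k$ by Lemma \ref{reduce}. As in (\ref{Sblock}), the matrix
splits into blocks indexed by $j\in Z[k]$. The block of an element of order $t$ is the
transpose of the matrix in Lemma \ref{blocks}(b) for $e/t$, the $n_\mu/t$ and $k/t$. So
$\FS^{[k]}$ is unitary. The entries of its column $0$ are the numbers $eQ_{0,g}/s_g\ne0$.

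For $l=(g,\psi)\in I_k$, consider the ring homomorphism
$\pi_l:=\beta(\cdot,g_\psi)/\beta(1,g_\psi)$ on $K(\cB_k)$. By Theorem \ref{traces},
$\pi_l(f_\chi)=\FS^{[k]}_{li}/\FS^{[k]}_{l0}$ for $i=(f,\chi)\in I^k$. Every simple summand of
a product of two such objects $f_\chi$ has the form $Fh\otimes M$, where $h\in H$ and $M$ is a
simple summand of $Ff'$ for some $f'\in O_0$. By (\ref{H}), $\pi_l(Fh)$ is a power of $\zeta^k$
up to sign, and it does not depend on $l$. If $s_{f'}\mid k$, then $M$ belongs to an element of
$I^k$. Otherwise $\pi_l(M)=0$ for all $l$: by Theorem \ref{traces} it is a linear combination of
numbers $Q^{(t)}_{f',g}$, and these vanish by Lemma \ref{blocks}(a) since $s_{f'}/t\nmid k/t$.
Thus the product of two of the vectors $(\FS^{[k]}_{li}/\FS^{[k]}_{l0})_l$ is a
$\Zz[\zeta^k]$-linear combination of these vectors, and its coefficients are the numbers
(\ref{verl}).
\end{proof}

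\end{document}
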